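\documentclass[12pt]{article}
\title{Every Entangled State Activates the Bell Nonlocality of a Local State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb,amsmath,amsfonts,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\pr}[1]{\ket{#1}\bra{#1}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\FFF}{\mathbb{F}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\Kilbert}{\mathscr{K}}
\newcommand{\Part}{\mathscr{P}}
\newcommand{\Ploc}{\mathscr{P}_{\mathrm{loc}}}
\newcommand{\Pbi}{\mathscr{P}_{\mathrm{bi}}}
\newcommand{\cone}{\mathscr{C}}
\newcommand{\Tless}{\mathscr{T}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\maketitle

\begin{abstract}
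An entangled quantum state need not violate any Bell inequality. We prove that it always does so in the company of a suitable second state that violates none. For every entangled state $\rho$ of any number of parties there is a state $\sigma$, Bell local for all generalized measurements, such that $\rho\otimes\sigma$ is Bell nonlocal. The test involves no filtering, communication, or quantum inputs. The state $\sigma$ can be chosen with positive partial transposes, and so that the violation survives any prescribed nonzero detector efficiency. Hence the separable states are exactly those that preserve Bell locality under tensor products. This solves, for ordinary Bell tests, a problem left open by Liang, Masanes, and Rosset in 2012. We also show that every entangled state activates genuine multipartite nonlocality. The proofs use measurements in random orthonormal bases, as they arise in the theory of Gaussian adjusted projected (GAP) measures, to show that the cost of simulating certain states classically grows very steeply with a signal strength that any entangled state can increase.
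\end{abstract}

\tableofcontents

\section{Introduction}

This paper characterizes entanglement by its effect on Bell tests. Say that a state $\rho$ \emph{activates} a Bell local state $\sigma$, shared by the same parties, if $\rho\otimes\sigma$ violates a Bell inequality (see Section~\ref{sec:locality} for the definitions). Our main conclusion is that
\be\label{main}
\rho\text{ is entangled}\quad\Longleftrightarrow\quad\rho\text{ activates some Bell local state.}
\ee
We call $\sigma$ the \emph{ancilla}.

The statement has content because some entangled states are themselves Bell local \cite{Wer89,Bar02}. That two such states can be nonlocal together was discovered by Palazuelos \cite{Pal12}, after an analogous example for the CHSH inequality \cite{NV11}. Cavalcanti, Ac\'\i n, Brunner, and V\'ertesi \cite{CABV13} showed that a state on $\CCC^d\otimes\CCC^d$ has a nonlocal tensor power if its fully entangled fraction exceeds $1/d$. For such a state, the last local power can serve as the ancilla. The catalytic activation of \cite{BBGLS25} is also derived from nonlocal tensor powers. States with so large an entangled fraction are distillable, so these results leave out, in particular, all bound entangled states.

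The earlier results that cover \emph{every} entangled state change the rules of the test. Buscemi \cite{Bus12} replaces the classical settings by trusted quantum inputs. Bowles, \v{S}upi\'c, Cavalcanti, and Ac\'\i n \cite{BSCA18} add two parties and auxiliary maximally entangled pairs. Closest to \eqref{main} is the theorem of Masanes, Liang, and Doherty \cite{MLD08}, extended to many parties by Liang, Masanes, and Rosset \cite{LMR12}. It provides, for every entangled $\rho$, an ancilla that satisfies the CHSH inequality after all local filters, while $\rho\otimes\sigma$ violates it after some local filter. That ancilla may violate other Bell inequalities. The final section of \cite{LMR12} poses two problems: whether one can use ancillas that violate no Bell inequality at all, and whether there is an analogous theorem for genuine multipartite nonlocality. We answer both for Bell tests without filters.

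The idea that we start from belongs to a different subject. Goldstein, Lebowitz, Mastrodonato, Tumulka, and Zangh\`\i\ \cite{GLMTZ} studied the conditional wave function of a system whose environment is measured in a uniformly random orthonormal basis. They found that it follows a GAP (or Scrooge \cite{JRW94}) measure. Behind this are two facts. The basis vector selected by the measurement has a uniform distribution tilted by a quadratic form, and a uniform unit vector is the direction of a Gaussian one. We let all parties measure in this way. The first fact then computes the quantum correlations, and the second limits what hidden variables can do.

\subsection{Bell Locality}
\label{sec:locality}

There are $m\geq 2$ parties, with finite-dimensional Hilbert spaces $\Hilbert_1,\ldots,\Hilbert_m$. An operator on $\bigotimes_i\Hilbert_i$ is \emph{separable} if it is a sum of $m$-fold tensor products of positive operators. A state (density matrix) is \emph{entangled} if it is not separable. It is \emph{PPT} if it remains positive under transposition of any subset of the factors.

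In a Bell test, party $i$ chooses a setting $x_i$ from a finite list and measures a positive-operator-valued measure (POVM) $\{M^{(i)}_{a_i|x_i}\}$ with finitely many outcomes $a_i$. A state $\rho$ produces the \emph{behavior}
\be\label{behavior}
p_\rho(a|x)=\tr\Bigl[\rho\,\bigotimes_{i}M^{(i)}_{a_i|x_i}\Bigr]\,.
\ee
Throughout, $\Part$ is one of two families of partitions of $\{1,\ldots,m\}$. The family $\Ploc$ contains only the partition into singletons, and $\Pbi$ contains all partitions into two nonempty blocks. A behavior is \emph{$\Part$-local} if it is a convex combination of products
\be\label{products}
\prod_{S\in\pi}p_S(a_S|x_S)\,,\qquad \pi\in\Part\,,
\ee
of conditional probability distributions. The partition may vary from term to term. A state is $\Part$-local if all of its behaviors, for all finite lists of POVMs, are $\Part$-local.

A $\Ploc$-local state is called \emph{Bell local}; it violates no Bell inequality. A $\Pbi$-local state is called \emph{bilocal}, and a state that is not bilocal is \emph{genuinely multipartite nonlocal} in the sense of Svetlichny \cite{Sve87}. We call $p_S$ \emph{no-signaling} if, for each $i\in S$, its sum over $a_i$ does not depend on $x_i$. Requiring this of all the $p_S$ gives the more restrictive notion of a \emph{no-signaling bilocal} state \cite{BBGP13}.

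One direction of \eqref{main} is elementary. A POVM on $\Hilbert_i\otimes\Kilbert_i$, with a fixed state inserted in $\Hilbert_i$, is a POVM on $\Kilbert_i$. So if $\rho$ is separable and $\sigma$ is $\Part$-local, then $\rho\otimes\sigma$ is $\Part$-local.

\subsection{Summary of Results}
\label{sec:summary}

Theorem~\ref{thm1} supplies the other direction of \eqref{main}, with a PPT ancilla. Theorem~\ref{thm2} says that every entangled state also turns some bilocal state into a genuinely multipartite nonlocal one.

Both theorems rest on a quantity $N(X)$, the \emph{coincidence cost} of an operator $X$. It is the total weight of hidden variables needed to reproduce the probabilities that all parties see a click when they project onto pure states. A local state has $N\leq 1$. Theorem~\ref{thm3} uses random bases to show that certain states of local dimension $D$ have cost at least $\exp(D^{c})$ for some $c>0$. Theorem~\ref{thm4} shows that a positive operator $X$ becomes local when it is diluted with enough ``no detection'' events. The dilution needed is $N(X)$, up to a power of the dimension.

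These estimates are combined as follows. Take a state $\zeta$ of very large cost, and consider
\be
\tau_\kappa=I+\kappa\,\zeta\,,\qquad \kappa>0\,.
\ee
From an entanglement witness for $\rho$ we build an operator $X_\kappa$ that costs at most a constant times as much as $\tau_\kappa$. Local projections turn $\rho\otimes X_\kappa$ into a multiple of $\tau_{\gamma\kappa}$, where $\gamma>1$ depends only on $\rho$. However close $\gamma$ is to 1, it takes only $O(\log D)$ multiplications by $\gamma$ to go from a separable $\tau_\kappa$ to one of cost $\exp(D^c)$. So one of these steps raises the cost by more than any fixed power of $D$. At that step the diluted $X_\kappa$ is local, but its product with $\rho$ has cost greater than 1.

\subsection{Remarks}

\begin{itemize}
\item \textit{Filters.} We allow filters neither on $\sigma$ nor on $\rho\otimes\sigma$. Allowing them on the product alone would make the question uninteresting, since there are local states that become nonlocal after filtering \cite{HQBB13}. Our ancilla in Theorem~\ref{thm1} does have the property required in \cite{MLD08,LMR12}: filters preserve the PPT property, and PPT states satisfy the CHSH inequality \cite{WW00}. We do not prove that it satisfies \emph{all} Bell inequalities after filtering, and we do not settle the variant of \eqref{main} in which filters are allowed on both $\sigma$ and $\rho\otimes\sigma$. Nor do we decide whether the ancilla can always be a tensor power of $\rho$.

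\item \textit{Explicitness.} The ancilla is given by a formula, \eqref{ancilla} below, in terms of a witness for $\rho$, a dimension $D$, and two numbers $\kappa$ and $R$. These two numbers come from a pigeonhole argument, and we do not compute them. The dimensions involved are far too large for an experiment.

\item \textit{Other sources of the method.} The projections that combine $\rho$ with the ancilla are the postselected teleportation used in \cite{Mas06,MLD08}. That lost detections make local models possible goes back to Pearle \cite{Pea70}. That high-dimensional states resist very large losses is due to Massar \cite{Mas02}. The coincidence cost is a variant of the efficiency bound of Laplante, Lerays, and Roland \cite{LLR12}. Bounding classical strategies by high moments is familiar from hypercontractive proofs of large Bell violations \cite{BRSW12}. The step that we believe to be new is the comparison of the costs of $X_\kappa$ and $\tau_{\gamma\kappa}$ along a geometric progression.
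\end{itemize}

\subsection{Definition of the Coincidence Cost}
\label{sec:costdef}

For a Hermitian operator $X$ on $\bigotimes_i\Hilbert_i$ and unit vectors $\psi_i\in\Hilbert_i$, put
\be
Q_X(\psi)=\bra{\psi_1\otimes\cdots\otimes\psi_m}X\ket{\psi_1\otimes\cdots\otimes\psi_m}\,.
\ee
Given finite sets $U_i$ of unit vectors in $\Hilbert_i$, a \emph{decomposition} of $Q_X$ on $U=U_1\times\cdots\times U_m$ is a finite sum
\be\label{decomp}
Q_X(\psi)=\sum_\lambda c_\lambda\prod_{S\in\pi_\lambda}f_{\lambda,S}(\psi_S)\qquad\text{for all }\psi\in U,
\ee
with $c_\lambda\geq0$, $\pi_\lambda\in\Part$, and $0\leq f_{\lambda,S}\leq1$. Its \emph{weight} is $\sum_\lambda c_\lambda$. The \emph{coincidence cost} $N(X)$ is the least $\nu$ such that, for every $U$, there is a decomposition of weight at most $\nu$. If there is no such $\nu$, we set $N(X)=\infty$. The least value exists because, for fixed $U$, the products in \eqref{decomp} have a compact convex hull containing 0. The dependence of $N$ on $\Part$ is suppressed in the notation.

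Suppose that $X$ is a state and that party $i$ measures $\{\pr{\psi_i},I-\pr{\psi_i}\}$ with $\psi_i\in U_i$. Call the first outcome a \emph{click}. Then $Q_X(\psi)$ is the probability that all parties see a click. We say that the detectors have \emph{efficiency $\eta$} if each click is independently missed with probability $1-\eta$. The probability of $m$ registered clicks is then $\eta^mQ_X(\psi)$. If the resulting behavior is $\Part$-local, then \eqref{products} gives a decomposition of $Q_X$ of weight $\eta^{-m}$. Hence
\be\label{criterion}
N(X)>\eta^{-m}\quad\Longrightarrow\quad
\begin{array}{l}
\text{for some $U$, the behavior obtained with}\\
\text{efficiency $\eta$ is not $\Part$-local.}
\end{array}
\ee

\subsection{Properties of the Coincidence Cost}
\label{sec:costprop}

Clearly $N$ is subadditive and positively homogeneous, and $Q_X\leq N(X)$. Summing over a product basis gives
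\be\label{trbound}
\tr X\leq n\,N(X)\,,
\ee
where $n$ is the total dimension. A separable $X$ has $N(X)\leq\tr X$, because $Q_X$ is a product of functions with values in $[0,1]$ when $X$ is a product state.

\begin{lemma}\label{lem:filter}
If $F=F_1\otimes\cdots\otimes F_m$ with linear maps $F_i:\Kilbert_i\to\Hilbert_i$ of norm at most 1, then $N(F^*XF)\leq N(X)$. If $T$ is a separable operator on additional spaces held by the same parties, then $N(T\otimes X)\leq (\tr T)\,N(X)$.
\end{lemma}

\begin{proof}
We have $Q_{F^*XF}(\phi)=Q_X(\psi)\prod_i\|F_i\phi_i\|^2$ with $\psi_i=F_i\phi_i/\|F_i\phi_i\|$; choose $\psi_i$ arbitrarily if $F_i\phi_i=0$. The factors $\|F_i\phi_i\|^2\leq 1$ can be absorbed in the functions $f_{\lambda,S}$. For the second claim, write $T$ as a nonnegative combination of pure product states $\bigotimes_i\pr{\chi_i}$, and apply the first claim with $F_i=\bra{\chi_i}\otimes I$.
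\end{proof}

The next lemma says that even an entanglement witness has finite cost, provided it is strictly positive on product vectors.

\begin{lemma}\label{lem:witness}
Let $W$ be Hermitian with $Q_W>0$ everywhere. There is a constant $C_W<\infty$ such that $N(W\otimes I)\leq C_W$, where $I$ is the identity on additional local spaces of arbitrary finite dimensions. In particular, $N(W)<\infty$.
\end{lemma}

\begin{proof}
The function $(\omega_1,\ldots,\omega_m)\mapsto\tr[W\bigotimes_i\omega_i]$ is strictly positive on $m$-tuples of density matrices. By compactness it stays positive on a neighborhood. So in the affine space of Hermitian operators of trace 1 on $\Hilbert_i$ we can choose a polytope containing all density matrices, with vertices $v_{i,j}$, such that
\be
c_{j_1\ldots j_m}:=\tr\Bigl[W\bigotimes_iv_{i,j_i}\Bigr]\geq0\quad\text{for all }j_1,\ldots,j_m\,.
\ee
For a unit vector $\psi_i$ in the enlarged space of party $i$, write its reduced density matrix on $\Hilbert_i$ as a convex combination $\sum_jf_{i,j}(\psi_i)\,v_{i,j}$. Then
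\be
Q_{W\otimes I}(\psi)=\sum_{j_1,\ldots,j_m}c_{j_1\ldots j_m}\prod_if_{i,j_i}(\psi_i)\,,
\ee
and we can take $C_W=\sum c_{j_1\ldots j_m}$.
\end{proof}

We also need a crude form of the well-known fact that operators near the identity are separable. Here and below, $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:ball}
If $Y$ is Hermitian on a tensor product of total dimension $n$, and $c\geq n\|Y\|_2$, then $cI+Y$ is separable.
\end{lemma}

\begin{proof}
Choose a Hilbert--Schmidt orthonormal basis of Hermitian operators on each factor, and expand $Y=\sum_\mu y_\mu G_\mu$ in the $n^2$ products $G_\mu$. Each $I\pm G_\mu$ is positive and diagonal in a product basis, hence separable. Moreover, $\sum_\mu|y_\mu|\leq n\|Y\|_2$.
\end{proof}

\section{Results}
\label{sec:results}

\subsection{Bell Nonlocality From an Entangled State and a Local PPT Ancilla}

In $\rho\otimes\sigma$, each party holds its share of both states and may measure the two shares jointly.

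\begin{thm}\label{thm1}
For every $m\geq2$, every entangled $m$-party state $\rho$, and every $0<\eta\leq1$, there is a finite-dimensional $m$-party state $\sigma$ such that
\begin{enumerate}
\item[(i)] $\sigma$ is Bell local;
\item[(ii)] $\sigma$ is PPT;
\item[(iii)] $\rho\otimes\sigma$ violates a Bell inequality, with finitely many two-outcome projective measurements and with detectors of efficiency $\eta$.
\end{enumerate}
\end{thm}

The proofs of this theorem and the following ones are in Section~\ref{sec:proofs}.

Together with the last paragraph of Section~\ref{sec:locality}, Theorem~\ref{thm1} yields \eqref{main}. It also shows that distillability plays no role in activation. Bell nonlocal PPT states were found in \cite{VB14}, and a Bell local PPT state that becomes nonlocal after filtering was found in \cite{TKB20}. If we take the latter as $\rho$, we obtain two Bell local PPT states whose product, again PPT, is nonlocal without any filter.

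\subsection{Genuine Multipartite Nonlocality From an Entangled State and a Bilocal Ancilla}

\begin{thm}\label{thm2}
For every $m\geq2$, every entangled $m$-party state $\rho$, and every $0<\eta\leq1$, there is a finite-dimensional no-signaling bilocal state $\sigma$ such that $\rho\otimes\sigma$ is genuinely multipartite nonlocal in the sense of Svetlichny. This can be detected with finitely many two-outcome projective measurements and with detectors of efficiency $\eta$.
\end{thm}

Examples in which several copies of a state give rise to genuine multipartite nonlocality appear in \cite{MCSB26,UWB26}. Theorem~\ref{thm2} determines all the states that can activate it with an ancilla: they are precisely the entangled ones. Genuine multipartite entanglement of $\rho$ is not needed. The state may even be separable across every bipartition.

\subsection{Large Cost From Random Bases}
\label{sec:large}

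From now on, let
\be\label{kdef}
k=2\ \text{ if }\Part=\Ploc\,,\qquad k=m\ \text{ if }\Part=\Pbi\,.
\ee
We regard an operator on $(\CCC^D)^{\otimes k}$ as an $m$-party operator by giving the space $\CCC$ to each party $i>k$. A \emph{test operator} is a Hermitian $\Theta$ on $(\CCC^D)^{\otimes k}$ with two properties. Its partial trace over any one factor vanishes, and
\be\label{testop}
\bigl|\tr[\Theta\,(Y\otimes Y')]\bigr|\leq\|Y\|_2\,\|Y'\|_2
\ee
whenever the $k$ factors are split into two nonempty groups and $Y,Y'$ act on these groups. For $k=2$, condition \eqref{testop} is the one behind the realignment criterion of entanglement \cite{CW03,Rud05}.

\begin{thm}\label{thm3}
For every $D\geq2$, every state $\tau$ and every test operator $\Theta$ on $(\CCC^D)^{\otimes k}$, and every even integer $t\geq2$,
\be\label{ineq3}
\tr(\tau\Theta)\leq(2t)^k\,\bigl(D^kN(\tau)\bigr)^{1/t}\,.
\ee
\end{thm}

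Thus $N(\tau)\geq D^{-k}e^t$ as soon as $\tr(\tau\Theta)\geq e\,(2t)^k$. A value of $\tr(\tau\Theta)$ that is a power of $D$ forces a cost that is exponential in a power of $D$.

\subsection{Local States From Operators of Finite Cost}

Let $\Kilbert_1,\ldots,\Kilbert_m$ have dimensions $n_1,\ldots,n_m$, and put $n=\prod_in_i$. Enlarge each space by one dimension, $\Kilbert_i^+=\Kilbert_i\oplus\CCC\ket{\perp}$, where $\ket{\perp}$ stands for ``no detection.'' Let $\Pi$ be the projection onto the orthogonal complement of $\bigotimes_i\Kilbert_i$ in $\bigotimes_i\Kilbert_i^+$. Operators on $\bigotimes_i\Kilbert_i$ are extended by zero.

\begin{thm}\label{thm4}
For every positive operator $X$ on $\bigotimes_i\Kilbert_i$ and every $0<\nu<\infty$ with $N(X)\leq\nu$, the state
\be\label{diluted}
\sigma=\frac{X+R\,\Pi}{\tr(X+R\,\Pi)}\,,\qquad R=2(3n)^m\nu\,,
\ee
is $\Part$-local, and the distributions $p_S$ in \eqref{products} can be chosen no-signaling. Moreover,
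\be\label{normalization}
\tr(X+R\,\Pi)\leq3n(6n)^m\nu\,.
\ee
\end{thm}

The hypothesis concerns only projections onto pure states, whereas the conclusion holds for all POVMs.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm3}}

Suppose that each of the $k$ parties measures $\tau$ in an independent, uniformly random orthonormal basis, and let $\psi_i$ be the basis vector that party $i$ finds. The vectors of a random basis are exchangeable, and each is uniformly distributed. So, exactly as in the proof of Lemma~1 of \cite{GLMTZ}, the tuple $\psi=(\psi_1,\ldots,\psi_k)$ has density $D^kQ_\tau(\psi)$ with respect to the uniform measure. We compute the mean of $Q_\Theta$ under this density, first from $\tau$ and then from a decomposition of $Q_\tau$.

Let $\EEE$ denote the mean over independent uniform unit vectors $\psi_i\in\CCC^D$. For $S\subseteq\{1,\ldots,k\}$, let $\Tless_S$ be the real tensor product, over $i\in S$, of the spaces of traceless Hermitian $D\times D$ matrices.

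\begin{lemma}\label{lem:moments}
For every nonempty $S$, every $G\in\Tless_S$, and every even $t\geq2$,
\be\label{moments}
\bigl(\EEE\,Q_G^t\bigr)^{1/t}\leq(t/D)^{|S|}\,\|G\|_2\,.
\ee
\end{lemma}

\begin{proof}
First let $|S|=1$ and $\|G\|_2=1$. Let $g\in\CCC^D$ be a standard complex Gaussian vector. Its direction is uniform and independent of its length, so
\be
\EEE\bra{g}G\ket{g}^t=\EEE\|g\|^{2t}\;\EEE\,Q_G^t\,,\qquad\EEE\|g\|^{2t}=D(D+1)\cdots(D+t-1)\geq D^t\,.
\ee
By Wick's formula, $\EEE\bra{g}G\ket{g}^t$ is a sum over the permutations of $t$ objects. Each permutation contributes the product of $\tr G^\ell$ over its cycles, where $\ell$ is the length of the cycle. Since $\tr G=0$ and $|\tr G^\ell|\leq1$ for $\ell\geq2$, the sum is at most $t!\leq t^t$. This proves \eqref{moments} for $|S|=1$.

For larger $S$, write $G=\sum_\mu G_\mu\otimes G'_\mu$, where $(G_\mu)$ is an orthonormal basis of the traceless Hermitian matrices on the first factor. Apply the case $|S|=1$ with the other vectors held fixed, and then the triangle inequality in $L^{t/2}$:
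\be
\bigl(\EEE\,Q_G^t\bigr)^{2/t}\leq\frac{t^2}{D^2}\biggl(\EEE\Bigl(\sum_\mu Q_{G'_\mu}^2\Bigr)^{t/2}\biggr)^{2/t}\leq\frac{t^2}{D^2}\sum_\mu\bigl(\EEE\,Q_{G'_\mu}^t\bigr)^{2/t}\,.
\ee
Since $\sum_\mu\|G'_\mu\|_2^2=\|G\|_2^2$, induction on $|S|$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We may assume that $N(\tau)<\infty$. The mean of $\pr{\psi_i}^{\otimes t}$ lies in the convex hull of the operators $\pr{\phi}^{\otimes t}$ with $\|\phi\|=1$. So by Carath\'eodory's theorem there is a probability measure on a \emph{finite} set $U_i$ of unit vectors with the same mean. Taking partial traces, the means of $\pr{\psi_i}^{\otimes s}$ agree for all $s\leq t$. From now on, $\EEE$ refers to the product of these finitely supported measures. Lemma~\ref{lem:moments} remains valid for our value of $t$.

We have $\EEE\pr{\psi_i}=I/D$ and $\EEE\pr{\psi_i}^{\otimes2}=(I+\mathsf{F})/(D(D+1))$, where $\mathsf{F}$ is the swap. Therefore
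\be\label{quantumside}
\EEE\,Q_\tau=D^{-k}\,,\qquad\EEE\,[Q_\tau Q_\Theta]=\frac{\tr(\tau\Theta)}{D^k(D+1)^k}\,.
\ee
In the second identity, only the term with a swap on every factor survives, because the others contain a partial trace of $\Theta$.

Now take a decomposition of $Q_\tau$ of weight at most $N(\tau)$ on the sets $U_i$, with $U_i=\{1\}$ for $i>k$. By \eqref{kdef}, it has the form
\be
Q_\tau(\psi)=\sum_\lambda c_\lambda\,f_\lambda(\psi_{S_\lambda})\,f'_\lambda(\psi_{S'_\lambda})\,,\qquad0\leq f_\lambda,f'_\lambda\leq1\,,
\ee
where $S_\lambda$ and $S'_\lambda$ split $\{1,\ldots,k\}$ into two nonempty groups. Put $a_\lambda=\EEE f_\lambda$ and $a'_\lambda=\EEE f'_\lambda$. By \eqref{quantumside}, $\sum_\lambda c_\lambda a_\lambda a'_\lambda=D^{-k}$.

Fix $\lambda$ and drop it from the notation. Let $Y$ be the orthogonal projection onto $\Tless_S$ of the operator $\EEE\bigl[f\bigotimes_{i\in S}\pr{\psi_i}\bigr]$, and define $Y'$ in the same way from $f'$. For $G\in\Tless_S$ with $\|G\|_2=1$, H\"older's inequality, $0\leq f\leq1$, and Lemma~\ref{lem:moments} give
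\be
\tr(GY)=\EEE[fQ_G]\leq a^{1-1/t}\,(t/D)^{|S|}\,.
\ee
So the right-hand side bounds $\|Y\|_2$, and there is a corresponding bound for $\|Y'\|_2$. Since $\Theta\in\Tless_S\otimes\Tless_{S'}$, condition \eqref{testop} yields
\be
\EEE[ff'Q_\Theta]=\tr[\Theta\,(Y\otimes Y')]\leq(aa')^{1-1/t}\,(t/D)^k\,.
\ee
Summing over $\lambda$ and using H\"older's inequality once more,
\begin{align}
\EEE\,[Q_\tau Q_\Theta]
&\leq(t/D)^k\Bigl(\sum_\lambda c_\lambda\Bigr)^{1/t}\Bigl(\sum_\lambda c_\lambda a_\lambda a'_\lambda\Bigr)^{1-1/t}\\
&\leq t^kD^{-2k}\bigl(D^kN(\tau)\bigr)^{1/t}\,.
\end{align}
With \eqref{quantumside} and $D+1\leq2D$, this is \eqref{ineq3}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm4}}

\begin{proof}
The bound \eqref{normalization} follows from $\tr X\leq n\nu$, which is \eqref{trbound}, and $\tr\Pi\leq2^mn$.

The operator $X+R\Pi$ commutes with each party's projection $\pr{\perp}$. So every POVM on $\Kilbert_i^+$ may be replaced by its block-diagonal part. That part is a classical postprocessing of a POVM consisting of $\pr{\perp}$, with outcome $\perp$, and of rank-one operators $w_a\pr{\psi_a}$ with unit vectors $\psi_a\in\Kilbert_i$ and
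\be\label{resolution}
\sum_aw_a\pr{\psi_a}=I_{\Kilbert_i}\,,\qquad\sum_aw_a=n_i\,.
\ee
Local postprocessing preserves both $\Part$-locality and the no-signaling property. We therefore fix finite lists of POVMs of this special form, and let $U_i$ be the set of vectors that occur for party $i$. The dependence of $w_a$ and $\psi_a$ on the party and the setting is suppressed.

By a \emph{box} on a set $S$ of parties we mean any real function $p(a_S|x_S)$. Every Hermitian operator $Y$ on $\bigotimes_{i\in S}\Kilbert_i^+$ defines a no-signaling box $p_Y$ by \eqref{behavior}. Let $\cone$ be the set of sums of products $\prod_{S\in\pi}p_S$, with $\pi\in\Part$ and with nonnegative no-signaling boxes $p_S$. The total mass of such a $p_S$ does not depend on the settings, so each nonzero element of $\cone$ is a multiple of a behavior of the required kind. The boxes of separable operators belong to $\cone$. We have to show that $p_{X+R\Pi}\in\cone$.

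Let $\Delta$ be the linear map that extends a function of one party's outcomes $a\neq{\perp}$ to all outcomes, by assigning to $\perp$ minus the sum of the other values. For a set $S$ and a function $f:\prod_{i\in S}U_i\to[0,1]$, let
\be
r_S=\Delta^{\otimes S}\Bigl[f\bigl((\psi_{a_i})_{i\in S}\bigr)\prod_{i\in S}w_{a_i}\Bigr]\,.
\ee
The sum of $r_S$ over any one outcome $a_i$ is zero, so $r_S$ is no-signaling. Let $h_S$ be the box of the identity on $\bigotimes_{i\in S}\Kilbert_i^+$; its value is the product of the $w_{a_i}$ with $a_i\neq{\perp}$. If no outcome is $\perp$, then $0\leq r_S\leq h_S$. In all other cases $|r_S|\leq nh_S$, by \eqref{resolution}.

Let $\Pi_S$ be the analog of $\Pi$ for the parties in $S$, and define
\be
\ell_S=n\,p_{\Pi_S}\,,\qquad q_S=r_S+\ell_S\,,\qquad g_S=2n\,h_S\,.
\ee
These boxes are no-signaling, and $\ell_S\geq0$ and $0\leq q_S\leq g_S$.

Now let $\pi\in\Part$, and let such a function $f$ be given for each $S\in\pi$. Expanding $r_S=q_S-\ell_S$ gives
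\be
\prod_{S\in\pi}r_S=\sum_{\pi'\subseteq\pi}(-1)^{|\pi\setminus\pi'|}\prod_{S\in\pi'}q_S\prod_{S\in\pi\setminus\pi'}\ell_S\,.
\ee
The term with $\pi'=\pi$ lies in $\cone$. To each of the other terms, add $\prod_{S\in\pi'}g_S\prod_{S\in\pi\setminus\pi'}\ell_S$. The result lies in $\cone$, as one sees by expanding $g_S=q_S+(g_S-q_S)$.

The sum of everything we added is the box of an operator that is diagonal in a product basis containing the vectors $\ket{\perp}$. This operator is supported in the range of $\Pi$, because every term contains a factor $\Pi_S$. Its norm is at most $(2n+n)^{|\pi|}\leq(3n)^m$. Subtracting it from $(3n)^m\Pi$ thus leaves a nonnegative diagonal, hence separable, operator. We conclude that
\be\label{onepiece}
\prod_{S\in\pi}r_S+(3n)^m\,p_\Pi\in\cone\,.
\ee

Take a decomposition \eqref{decomp} of $Q_X$ on $U$ of weight at most $\nu$. Apply \eqref{onepiece} to each of its terms, multiply by $c_\lambda$, and sum. By linearity and \eqref{resolution},
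\be
\sum_\lambda c_\lambda\prod_{S\in\pi_\lambda}r_{\lambda,S}=\Delta^{\otimes m}\Bigl[Q_X\bigl((\psi_{a_i})_i\bigr)\prod_iw_{a_i}\Bigr]=p_{X+X'}\,,
\ee
where
\be
X'=\sum_{\emptyset\neq J\subseteq\{1,\ldots,m\}}(-1)^{|J|}\,(\tr_JX)\otimes\pr{\perp}^{\otimes J}\,.
\ee
Hence the box of $X+X'+(3n)^m\nu\,\Pi$ lies in $\cone$.

Finally, $\|\tr_JX\|_2\leq\tr X\leq n\nu$, since $X$ is positive. Lemma~\ref{lem:ball}, applied for each $J$, shows that $c\,\Pi-X'$ is separable whenever $c\geq n^2\nu$. As $m\geq2$, we may take $c=(3n)^m\nu$. Adding the box of this operator gives $p_{X+R\Pi}\in\cone$.
\end{proof}

\subsection{Construction of the Ancilla}
\label{sec:ancilla}

Let $\rho$ be an entangled state on $\bigotimes_i\Hilbert_i$, with $d_i=\dim\Hilbert_i$ and $d=\prod_id_i$. Fix a basis of each $\Hilbert_i$. The full transpose $\rho^{\mathsf T}$ is also entangled. Since the separable states form a compact convex set, there is a Hermitian $G$ with $\tr(\rho^{\mathsf T}G)>\max Q_G$, that is, an entanglement witness \cite{HHH96}. Adding a multiple of the identity preserves this inequality and, by Lemma~\ref{lem:ball}, makes $G$ separable. Dividing by a number strictly between the two sides, we obtain an operator $T$ such that
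\be\label{Tdef}
T\text{ is separable}\,,\qquad\max Q_T<1\,,\qquad\gamma:=\tr(\rho^{\mathsf T}T)>1\,.
\ee
We let $T$ act on a second copy $\bigotimes_i\Hilbert'_i$ of the space of $\rho$.

Given a state $\zeta$ on $(\CCC^D)^{\otimes k}$ and $\kappa>0$, put
\be
\tau_\kappa=I+\kappa\,\zeta\,,\qquad X_\kappa=I\otimes I+\kappa\,T\otimes\zeta\,.
\ee
The positive operator $X_\kappa$ acts on $\bigotimes_i\Kilbert_i$, where $\Kilbert_i=\Hilbert'_i\otimes\CCC^D$ for $i\leq k$ and $\Kilbert_i=\Hilbert'_i$ for $i>k$. The total dimension is $n=dD^k$. Our ancilla will be
\be\label{ancilla}
\sigma=\frac{I\otimes I+\kappa\,T\otimes\zeta+R\,\Pi}{\tr(X_\kappa+R\,\Pi)}\,.
\ee

\begin{lemma}\label{lem:activation}
Let $\alpha>0$. Suppose that for infinitely many $D$ we are given a state $\zeta$ and a test operator $\Theta$ on $(\CCC^D)^{\otimes k}$ with $\tr(\zeta\Theta)\geq D^\alpha$. Then, for every $L<\infty$ and every sufficiently large such $D$, there are $\kappa,R>0$ for which the state \eqref{ancilla} is $\Part$-local with no-signaling $p_S$, and
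\be
N(\rho\otimes\sigma)>L\,.
\ee
\end{lemma}

\begin{proof}
Since $Q_{\tau_\kappa}\geq1$, we have $1\leq N(\tau_\kappa)<\infty$ by Lemma~\ref{lem:witness}. Put $W=I-T$, so that $Q_W>0$ by \eqref{Tdef}. The key identity is
\be
X_\kappa=W\otimes I+T\otimes\tau_\kappa\,.
\ee
Together with Lemmas~\ref{lem:filter} and \ref{lem:witness}, it gives
\be\label{costX}
N(X_\kappa)\leq C_W+(\tr T)\,N(\tau_\kappa)\leq C\,N(\tau_\kappa)\,,\qquad C=C_W+\tr T\,.
\ee
The constant $C$ depends on neither $D$ nor $\kappa$. Take $\nu=CN(\tau_\kappa)$ and $R=2(3n)^m\nu$. By Theorem~\ref{thm4}, the state \eqref{ancilla} is then $\Part$-local with no-signaling $p_S$, whatever $\kappa$ is.

Let $\Omega_i=d_i^{-1/2}\sum_j\ket{j}\otimes\ket{j}\in\Hilbert_i\otimes\Hilbert'_i$. Let $F_i$ be the isometry $\phi\mapsto\Omega_i\otimes\phi$ from $\CCC^D$ (from $\CCC$, if $i>k$) into $\Hilbert_i\otimes\Kilbert_i\subset\Hilbert_i\otimes\Kilbert_i^+$, and let $F=\bigotimes_iF_i$. The vector $\Omega=\bigotimes_i\Omega_i$ satisfies $\bra{\Omega}\rho\otimes A\ket{\Omega}=\tr(\rho^{\mathsf T}A)/d$ for every $A$, and $I\otimes\Pi$ vanishes on the range of $F$. Therefore
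\be
F^*\bigl[\rho\otimes(X_\kappa+R\,\Pi)\bigr]F=\frac1d\,(I+\gamma\kappa\,\zeta)=\frac1d\,\tau_{\gamma\kappa}\,.
\ee
Lemma~\ref{lem:filter} and \eqref{normalization} now yield
\be\label{gain}
N(\rho\otimes\sigma)\geq\frac{1}{3Cd\,n(6n)^m}\;\frac{N(\tau_{\gamma\kappa})}{N(\tau_\kappa)}\,.
\ee
The denominator $3Cd\,n(6n)^m$ is a constant times a fixed power of $D$. It remains to find a $\kappa$ for which the last quotient is much larger than that.

Let
\be
\kappa_j=D^{-k}\gamma^j\quad(0\leq j\leq J)\,,\qquad J=\Bigl\lceil\frac{2k\log D}{\log\gamma}\Bigr\rceil\,.
\ee
By Lemma~\ref{lem:ball}, $\tau_{\kappa_0}$ is separable, so
\be\label{start}
N(\tau_{\kappa_0})\leq\tr\tau_{\kappa_0}\leq2D^k\,.
\ee
At the other end, $\kappa_J\geq D^k$. Since $\tr\Theta=0$, the state $\hat\tau=\tau_{\kappa_J}/(D^k+\kappa_J)$ satisfies $\tr(\hat\tau\Theta)\geq D^\alpha/2$. Let $t$ be the largest even integer with $e\,(2t)^k\leq D^\alpha/2$. For large $D$ we have $t\geq c\,D^{\alpha/k}$ with a constant $c>0$, and in particular $t\geq2$. Theorem~\ref{thm3} gives $D^kN(\hat\tau)\geq e^t$, whence
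\be\label{end}
N(\tau_{\kappa_J})=(D^k+\kappa_J)\,N(\hat\tau)\geq e^t\,.
\ee

The product of the $J$ quotients $N(\tau_{\kappa_{j+1}})/N(\tau_{\kappa_j})$ is at least $e^t/(2D^k)$, by \eqref{start} and \eqref{end}. So for some $0\leq j<J$,
\be
\frac{N(\tau_{\gamma\kappa_j})}{N(\tau_{\kappa_j})}\geq\exp\biggl(\frac{c\,D^{\alpha/k}-\log(2D^k)}{J}\biggr)\,.
\ee
Because $J=O(\log D)$, the right-hand side grows faster than every power of $D$. With $\kappa=\kappa_j$, the right-hand side of \eqref{gain} therefore exceeds $L$ once $D$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

To make the ancilla PPT we need PPT states with a large value of $\tr(\zeta\Theta)$. We use tensor powers of a state on $\CCC^4\otimes\CCC^4$ of the lattice type studied by Benatti, Floreanini, and Piani \cite{BFP04}. We verify directly the properties that we need.

\begin{lemma}\label{lem:ppt}
For every integer $r\geq1$ and $D=4^r$, there are a PPT state $\zeta$ and a test operator $\Theta$ on $\CCC^D\otimes\CCC^D$ with $\tr(\zeta\Theta)=(5/4)^r$.
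\end{lemma}

\begin{proof}
Let $A=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ and $B=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$. For $v=(x_1,z_1,x_2,z_2)\in\FFF_2^4$, put
\be
V_v=A^{x_1}B^{z_1}\otimes A^{x_2}B^{z_2}\,,\qquad S_v=V_v\otimes V_v\,.
\ee
The matrices $V_v/2$ are Hilbert--Schmidt orthonormal, and they are traceless for $v\neq0$. The $S_v$ are real orthogonal matrices with $S_vS_{v'}=S_{v+v'}$. So they are Hermitian, they commute, and their joint eigenvalues have the form $(-1)^{v\cdot w}$ with $w\in\FFF_2^4$. Transposing either party multiplies $S_v$ by $(-1)^{x_1z_1+x_2z_2}$.

Let $q(v)=x_1(x_2+z_1)+z_1z_2$, and define
\be
\Sigma=\sum_{v\neq0}(-1)^{q(v)}S_v\,,\qquad\zeta_1=\frac1{16}\Bigl(I-\frac13\Sigma\Bigr)\,,\qquad\Theta_1=-\frac14\Sigma\,.
\ee
An invertible linear change of variables brings $q$ to the form $y_1y_2+y_3y_4$. Hence $\sum_v(-1)^{q(v)+v\cdot w}=\pm4$ for every $w$, and the eigenvalues of $\Sigma$ lie in $\{3,-5\}$. It follows that $\zeta_1\geq0$, and clearly $\tr\zeta_1=1$. Partial transposition replaces $q$ by
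\be
q(v)+x_1z_1+x_2z_2=x_2(x_1+z_2)+z_1z_2\,,
\ee
to which the same argument applies. So $\zeta_1$ is PPT. Since $\tr\Sigma=0$ and $\tr\Sigma^2=15\cdot16$,
\be
\tr(\zeta_1\Theta_1)=\frac{15\cdot16}{16\cdot3\cdot4}=\frac54\,.
\ee

Take $\zeta=\zeta_1^{\otimes r}$ and $\Theta=\Theta_1^{\otimes r}$. Then $\Theta$ is Hermitian and has the form $\sum_\mu\pm\,G_\mu\otimes G_\mu$ with orthonormal traceless matrices $G_\mu$ on $\CCC^D$. Its partial traces vanish, and \eqref{testop} follows from the Cauchy--Schwarz and Bessel inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $\Part=\Ploc$, so that $k=2$. By Lemma~\ref{lem:ppt}, the hypothesis of Lemma~\ref{lem:activation} holds with $\alpha=\log(5/4)/\log4$. Apply that lemma with $L=\eta^{-m}$. The resulting $\sigma$ satisfies (i), and \eqref{criterion} gives (iii).

For (ii), transpose any subset of the parties in \eqref{ancilla}, using local bases that contain $\ket{\perp}$. The terms $I\otimes I$ and $\Pi$ do not change. The term $T\otimes\zeta$ stays positive, because $T$ is separable and $\zeta$ is PPT.
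\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

\begin{proof}
Take $\Part=\Pbi$, so that $k=m$. For $D\geq3$, let
\be
\zeta=\frac1D\sum_{j,l=1}^D\bigl(\ket{j}\bra{l}\bigr)^{\otimes m}\,,\qquad\Theta=\sum_{j\neq l}\bigl(\ket{j}\bra{l}\bigr)^{\otimes m}\,.
\ee
Thus $\zeta$ is the Greenberger--Horne--Zeilinger state. The operator $\Theta$ is Hermitian, and its partial traces vanish. For every nonempty set $S$ of parties, the operators $(\ket{j}\bra{l})^{\otimes S}$ are orthonormal, so \eqref{testop} again follows from the Cauchy--Schwarz and Bessel inequalities. Finally,
\be
\tr(\zeta\Theta)=D-1\geq D^{1/2}\,.
\ee
Lemma~\ref{lem:activation}, with $\alpha=1/2$ and $L=\eta^{-m}$, provides a no-signaling bilocal state $\sigma$ with $N(\rho\otimes\sigma)>\eta^{-m}$. By \eqref{criterion}, some behavior of $\rho\otimes\sigma$ obtained with two-outcome projective measurements and efficiency $\eta$ is not bilocal, even if signaling within the two blocks is allowed.
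\end{proof}

\begin{thebibliography}{99}

\bibitem{BBGP13} J.-D. Bancal, J. Barrett, N. Gisin, S. Pironio: Definitions of multipartite nonlocality. \textit{Phys. Rev. A} \textbf{88}, 014102 (2013).

\bibitem{Bar02} J. Barrett: Nonsequential positive-operator-valued measurements on entangled mixed states do not always violate a Bell inequality. \textit{Phys. Rev. A} \textbf{65}, 042302 (2002).

\bibitem{BBGLS25} J. Bavaresco, N. Brunner, A. Girardin, P. Lipka-Bartosik, P. Sekatski: Catalytic activation of Bell nonlocality. arXiv:2504.02042.

\bibitem{BFP04} F. Benatti, R. Floreanini, M. Piani: Non-decomposable quantum dynamical semigroups and bound entangled states. \textit{Open Syst. Inf. Dyn.} \textbf{11}, 325 (2004).

\bibitem{BSCA18} J. Bowles, I. \v{S}upi\'c, D. Cavalcanti, A. Ac\'\i n: Device-independent entanglement certification of all entangled states. \textit{Phys. Rev. Lett.} \textbf{121}, 180503 (2018).

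\bibitem{BRSW12} H. Buhrman, O. Regev, G. Scarpa, R. de Wolf: Near-optimal and explicit Bell inequality violations. \textit{Theory Comput.} \textbf{8}, 623 (2012).

\bibitem{Bus12} F. Buscemi: All entangled quantum states are nonlocal. \textit{Phys. Rev. Lett.} \textbf{108}, 200401 (2012).

\bibitem{CABV13} D. Cavalcanti, A. Ac\'\i n, N. Brunner, T. V\'ertesi: All quantum states useful for teleportation are nonlocal resources. \textit{Phys. Rev. A} \textbf{87}, 042104 (2013). arXiv:1207.5485.

\bibitem{CW03} K. Chen, L.-A. Wu: A matrix realignment method for recognizing entanglement. \textit{Quantum Inf. Comput.} \textbf{3}, 193 (2003).

\bibitem{GLMTZ} S. Goldstein, J. L. Lebowitz, C. Mastrodonato, R. Tumulka, N. Zangh\`\i: Universal probability distribution for the wave function of a quantum system entangled with its environment. \textit{Commun. Math. Phys.} \textbf{342}, 965 (2016). arXiv:1104.5482.

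\bibitem{HQBB13} F. Hirsch, M. T. Quintino, J. Bowles, N. Brunner: Genuine hidden quantum nonlocality. \textit{Phys. Rev. Lett.} \textbf{111}, 160402 (2013).

\bibitem{HHH96} M. Horodecki, P. Horodecki, R. Horodecki: Separability of mixed states: necessary and sufficient conditions. \textit{Phys. Lett. A} \textbf{223}, 1 (1996).

\bibitem{JRW94} R. Jozsa, D. Robb, W. K. Wootters: Lower bound for accessible information in quantum mechanics. \textit{Phys. Rev. A} \textbf{49}, 668 (1994).

\bibitem{LLR12} S. Laplante, V. Lerays, J. Roland: Classical and quantum partition bound and detector inefficiency. In \textit{Proceedings of ICALP 2012}, Springer (2012).

\bibitem{LMR12} Y.-C. Liang, Ll. Masanes, D. Rosset: All entangled states display some hidden nonlocality. \textit{Phys. Rev. A} \textbf{86}, 052115 (2012). arXiv:1210.0548.

\bibitem{Mas06} Ll. Masanes: All bipartite entangled states are useful for information processing. \textit{Phys. Rev. Lett.} \textbf{96}, 150501 (2006).

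\bibitem{MLD08} Ll. Masanes, Y.-C. Liang, A. C. Doherty: All bipartite entangled states display some hidden nonlocality. \textit{Phys. Rev. Lett.} \textbf{100}, 090403 (2008).

\bibitem{Mas02} S. Massar: Nonlocality, closing the detection loophole, and communication complexity. \textit{Phys. Rev. A} \textbf{65}, 032121 (2002).

\bibitem{MCSB26} M. Miethlinger, R. Castellano, P. Sekatski, N. Brunner: Superactivation of genuine multipartite Bell nonlocality from two-party entanglement. arXiv:2603.17783.

\bibitem{NV11} M. Navascu\'es, T. V\'ertesi: Activation of nonlocal quantum resources. \textit{Phys. Rev. Lett.} \textbf{106}, 060403 (2011).

\bibitem{Pal12} C. Palazuelos: Superactivation of quantum nonlocality. \textit{Phys. Rev. Lett.} \textbf{109}, 190401 (2012). arXiv:1205.3118.

\bibitem{Pea70} P. M. Pearle: Hidden-variable example based upon data rejection. \textit{Phys. Rev. D} \textbf{2}, 1418 (1970).

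\bibitem{Rud05} O. Rudolph: Further results on the cross norm criterion for separability. \textit{Quantum Inf. Process.} \textbf{4}, 219 (2005).

\bibitem{Sve87} G. Svetlichny: Distinguishing three-body from two-body nonseparability by a Bell-type inequality. \textit{Phys. Rev. D} \textbf{35}, 3066 (1987).

\bibitem{TKB20} L. Tendick, H. Kampermann, D. Bru\ss: Activation of nonlocality in bound entanglement. \textit{Phys. Rev. Lett.} \textbf{124}, 050401 (2020). arXiv:1904.07899.

\bibitem{UWB26} B. Ulu, M. Weilenmann, N. Brunner: Multi-copy and catalytic superactivation of genuine multipartite nonlocality. arXiv:2609.07380.

\bibitem{VB14} T. V\'ertesi, N. Brunner: Disproving the Peres conjecture by showing Bell nonlocality from bound entanglement. \textit{Nat. Commun.} \textbf{5}, 5297 (2014).

\bibitem{Wer89} R. F. Werner: Quantum states with Einstein--Podolsky--Rosen correlations admitting a hidden-variable model. \textit{Phys. Rev. A} \textbf{40}, 4277 (1989).

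\bibitem{WW00} R. F. Werner, M. M. Wolf: Bell's inequalities for states with positive partial transpose. \textit{Phys. Rev. A} \textbf{61}, 062102 (2000).

\end{thebibliography}

\end{document}
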